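\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\core}{core}
\DeclarePairedDelimiter{\br}{\llbracket}{\rrbracket}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Qr}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
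\newcommand{\Po}{\mathrm{Po}}
\newcommand{\APk}{\mathrm{AP}_k}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{f_{\mathrm{nil}}}
\newcommand{\fs}{f_{\mathrm{sml}}}
\newcommand{\fu}{f_{\mathrm{unf}}}

\title{Upper tails for arithmetic progressions at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $X$ count the $k$-term arithmetic progressions in the $p$-biased random
  subset of $\{1,\dotsc,N\}$. We determine the first-order asymptotics of
  $\log\Pr(X\ge\Ex[X]+t)$ for every density $p\in(0,1)$ and every
  $t\gg\sqrt{\Var(X)}$. Harel, Mousset, and Samotij did so in three regions of
  the sparse regime, leaving out the boundaries between them. We show that one
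  formula holds whenever $p\to0$ and $t\to\infty$. It exhibits a first-order
  phase transition: at an explicit critical deviation, the share of the excess
  progressions that is carried by a small set jumps from zero to two thirds.
  For constant $p$ and $t=\Theta(N^2)$, we prove that the normalised rate
  converges. Its limit is the value of a variational problem for functions of a
  position and a residue class, and the residue class cannot be dispensed with.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge3$ and let $\APk$ be the family of those $k$-element subsets
of $\br N\coloneqq\{1,\dotsc,N\}$ that form an arithmetic progression; we call
its members \emph{progressions}. For $U\subseteq\br N$, the number of
progressions inside $U$ is denoted by $A(U)$. Let $\bR$ be the random set that
contains the elements of $\br N$ independently, each with probability
$p=p(N)\in(0,1)$, and put $X\coloneqq A(\bR)$, $\mu\coloneqq\Ex[X]$, and
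$\sigma^2\coloneqq\Var(X)$.

This paper is about the rate at which $\Pr(X\ge\mu+t)$ decays as $N\to\infty$.
Deviations of order $\sigma$ are the subject of distributional limit theorems
(see~\cite{BKL}), and $X$ never exceeds $|\APk|$. We therefore consider the
sequences $(p,t)$ with
\begin{equation}\label{eq:range}
  \sigma\ll t\le|\APk|-\mu.
\end{equation}

The case $t=\Theta(\mu)$ was the first to be understood. Warnke~\cite{War} found
the order of magnitude of the logarithmic tail probability. Building on the
nonlinear large deviation theory of Chatterjee--Dembo~\cite{CD} and
Eldan~\cite{Eld}, Bhattacharya--Ganguly--Shao--Zhao~\cite{BGSZ} found its
asymptotics for slowly vanishing $p$. Harel--Mousset--Samotij~\cite{HMS22} then
treated all vanishing $p$ with $\mu\gg1$, except for the window
$\mu=\Theta((\log N)^2)$. Smaller deviations were studied in~\cite{BGSZ,War} and
by Griffiths--Koch--Secco~\cite{GKS}.

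The strongest result so far is due to Harel, Mousset, and Samotij~\cite{HMS24}.
Write
\[
  \kappa\coloneqq\sqrt{2(k-1)},\qquad L\coloneqq\log(1/p),\qquad
  \Po(x)\coloneqq(1+x)\log(1+x)-x.
\]
They proved that, for $\Omega(N^{-2/k})\le p\ll1$, the quantity
$-\log\Pr(X\ge\mu+t)$ is asymptotic to
\begin{itemize}
\item $t^2/(2\sigma^2)$, if $Np^{k-1}\gg1$ and this expression is $o(\sqrt t\,L)$
  (the Gaussian regime);
\item $\mu\Po(t/\mu)$, if $Np^{k-1}\ll1$ and this expression is $o(\sqrt t\,L)$
  (the Poisson regime);
\item $\kappa\sqrt t\,L$, if this is of smaller order than the relevant one of
  the two expressions above (the localised regime).
\end{itemize}
Their theorem does not apply on any of the three boundaries between these
regimes, where the possibility of hybrid behaviour had been raised
in~\cite{GKS}. Nor does it apply when $p\ll N^{-2/k}$ or $p=\Omega(1)$.

\subsection{Main results}

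We determine the asymptotics of $\log\Pr(X\ge\mu+t)$ in the whole
range~\eqref{eq:range}. Let $I(y)\coloneqq\sigma^2\Po(y/\sigma^2)$ for $y\ge0$
and $I(y)\coloneqq0$ for $y<0$, and define
\[
  \Phi(t)\coloneqq\min_{0\le x\le t}\big\{I(t-x)+\kappa\sqrt x\,L\big\}.
\]

\begin{theorem}\label{thm:sparse}
  Assume that $(p,t)$ satisfies~\eqref{eq:range}, $p\ll1$, and $t\gg1$. Then
  \[
    -\log\Pr(X\ge\mu+t)=(1+o(1))\cdot\Phi(t).
  \]
\end{theorem}

The term $\kappa\sqrt x\,L$ is the cost of planting an interval that contains $x$
progressions, and $I(t-x)$ is the cost of spreading the remaining excess over
$\br N$. Note that $I$ is a Poisson rate function whose parameter is the variance
of $X$, not its mean. We have $I(t)=(1+o(1))t^2/(2\sigma^2)$ when $t\ll\sigma^2$,
and $\sigma^2=(1+o(1))\mu$ when $Np^{k-1}\ll1$. Thus Theorem~\ref{thm:sparse}
contains the theorem of~\cite{HMS24}, which our proof does not use.

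The splitting of $t$ into two parts is visible in the conditioned random set. The
\emph{degree} of $v$ in a set $U$ is the number of progressions $B$ with
$v\in B\subseteq U$. We let $\core_d(R)$ be the largest subset $U\subseteq R$ all
of whose elements have degree at least $d$ in $U$.

\begin{theorem}\label{thm:core}
  In the setting of Theorem~\ref{thm:sparse}, suppose that
  $I(t)=\Omega(\sqrt t\,L)$. Fix $\eps\in(0,1)$ and $0<\delta\le\eps/(400k^2)$.
  Conditioned on $X\ge\mu+t$, with probability $1-o(1)$ the set
  $U\coloneqq\core_{\delta\sqrt t}(\bR)$ satisfies
  \[
    |U|\,L+I\big((1-\eps)t-A(U)\big)\le(1+\eps)\cdot\Phi(t).
  \]
\end{theorem}

Unless $\mu$ is very small, the onset of localisation can be described
explicitly. Put $z(\alpha)\coloneqq0$ for $\alpha\le1$. For $\alpha>1$, let
$z(\alpha)$ be the solution of $z(1-z)^2=2/(27\alpha^3)$ that lies in $(2/3,1)$.

\begin{corollary}\label{cor:transition}
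  Assume that $p\ll1$ and $\mu\gg L^2$. Fix $\alpha>0$, and let
  $t\coloneqq\alpha\cdot\frac32(\kappa\sigma^2L)^{2/3}$ and
  $z\coloneqq z(\alpha)$. Then
  \[
    -\log\Pr(X\ge\mu+t)=(1+o(1))\cdot(1-z)(1+3z)\cdot\frac{t^2}{2\sigma^2}.
  \]
  If $\alpha\ne1$, then the following holds for every $\eps>0$ and all
  sufficiently small fixed $\delta>0$. Conditioned on $X\ge\mu+t$, with
  probability $1-o(1)$ the set $\core_{\delta\sqrt t}(\bR)$ has
  $(\kappa\sqrt z\pm\eps)\sqrt t$ elements and contains $(z\pm\eps)t$
  progressions.
\end{corollary}

In other words, the Gaussian estimate is valid precisely up to
$\frac32(\kappa\sigma^2L)^{2/3}$. Immediately beyond this point, two thirds of
the excess lie in one small set.

We turn to the dense regime. A \emph{profile} $f$ consists of an integer $q\ge1$
and measurable functions $f_a\colon[0,1]\to[0,1]$, one for each $a\in\ZZ/q\ZZ$,
which we extend by zero to $\RR$. It describes a random set that contains $n$
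with probability $f_{n\bmod q}(n/N)$. With
$h_p(x)\coloneqq x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$, set
\[
  H_p(f)\coloneqq\frac1q\sum_a\int_0^1h_p(f_a(u))\,du,\qquad
  T(f)\coloneqq\frac1{q^2}\sum_{a,d}\int_0^1\!\!\int_0^1
  \prod_{j=0}^{k-1}f_{a+jd}(u+jv)\,du\,dv,
\]
and let $J_p(s)\coloneqq\inf\{H_p(f):T(f)\ge s\}$, the infimum being over all
profiles. We also need the limiting degree function
$\rho(u)\coloneqq\sum_{j=0}^{k-1}\min\{\frac uj,\frac{1-u}{k-1-j}\}$, in which
fractions with denominator zero are infinite.

\begin{theorem}\label{thm:dense}
  Assume that $(p,t)$ satisfies~\eqref{eq:range}, $p\to p_0\in(0,1]$, and
  $t/((1-p)N^2)\to\tau$.
  \begin{enumerate}[(a)]
  \item If $\tau=0$, then $-\log\Pr(X\ge\mu+t)=(1+o(1))\cdot t^2/(2\sigma^2)$.
  \item If $\tau>0$ and $p_0<1$, then, with $s\coloneqq\lim(\mu+t)/N^2$,
    \[
      -\log\Pr(X\ge\mu+t)=(1+o(1))\cdot N\cdot J_{p_0}(s).
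    \]
  \item If $\tau>0$ and $p_0=1$, then
    \[
      -\log\Pr(X\ge\mu+t)=(1+o(1))\cdot(1-p)N\cdot\sup_{\lambda\ge0}
      \Big\{\lambda\tau-\int_0^1\big(e^{-\lambda\rho(u)}-1+\lambda\rho(u)\big)\,du\Big\}.
    \]
  \end{enumerate}
\end{theorem}

Part~(a) was proved in~\cite{GKS} for constant $p<1/2$ and
$t\gg\sigma\sqrt{\log N}$. In case~(b), it was shown in~\cite{BGSZ} that the rate
is approximated by an optimisation problem in $N$ variables. What is new is that
these problems have a limit, and the description of the limit. We do not have a
closed form for $J_p$. One might expect that profiles with $q=1$ suffice, since
intervals maximise the number of progressions, but this is false.

\begin{proposition}\label{prop:parity}
  For every sufficiently small $s>0$ and all $p$ that are sufficiently small in
  terms of $s$,
  \[
    J_p(s)<\inf\{H_p(f):T(f)\ge s\text{ and }q=1\}.
  \]
\end{proposition}

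It remains to consider bounded $t$. In this case~\eqref{eq:range} forces
$\mu\ll1$, and a second moment argument gives the order of the probability
itself. For a family $\cF$ of $k$-term arithmetic progressions in $\ZZ$, let
$\dim\cF$ be the dimension of the space of functions $\bigcup\cF\to\RR$ that are
affine on each member of $\cF$.

\begin{proposition}\label{prop:bounded}
  If $\mu\ll1$ and $r\ge1$ is a fixed integer, then
  $\Pr(X\ge r)=\Theta\big(\max_{|\cF|=r}N^{\dim\cF}p^{|\bigcup\cF|}\big)$.
\end{proposition}

Every sequence satisfying~\eqref{eq:range} has a subsequence to which
Theorem~\ref{thm:sparse}, Theorem~\ref{thm:dense}, or
Proposition~\ref{prop:bounded} applies.

\subsection{Outline of the argument}

The proof of Theorem~\ref{thm:sparse} has two ingredients. The first concerns
sets with small maximum degree. We tilt the law of $\bR$ by $e^{\lambda X}$ and
restrict it to such sets. The degree bound gives a crude estimate for the
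marginals of the tilted measure, and substituting this estimate into an exact
identity turns it into a sharp one. This determines the restricted Laplace
transform of $X$. A single calculation thus replaces both the martingale argument
and the factorial moment argument of~\cite{HMS24}.

The second ingredient is a greedy procedure that starts from the core of $\bR$
and absorbs the neighbourhoods of elements of large degree. Each step is so
unlikely that the procedure ends after boundedly many steps and that summing over
all of its outcomes costs almost nothing. What is left of $\bR$ has small degrees
and is independent of what was absorbed, so the costs of the two parts add up.

\subsection{Related works}

Counting cores, and doing so by random sampling, is an idea
from~\cite{HMS22,HMS24}. Elements of large degree were controlled by means of
stars in~\cite{War} and again in~\cite{HMS24}. Recovering a tail probability from
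the marginals of a tilted measure is a standard device in statistical physics;
see~\cite{JPPS} for a recent application to lower tails. The form of $\Phi$ is
familiar from Nagaev's work~\cite{Nag} on sums of independent variables with
stretched-exponential tails, and a mixture of Poisson and localised behaviour was
established for star counts in random graphs by Akhmejanova--\v
Sileikis~\cite{AS}. Convergence results for counts of linear configurations in
cyclic groups are due to Croot~\cite{Cro} and Candela--Sisask~\cite{CS}. Like the
latter work, our proof of Theorem~\ref{thm:dense}(b) relies on the arithmetic
regularity lemma of Green--Tao~\cite{GT}.

\subsection{Organisation}

Section~\ref{sec:prelim} collects elementary estimates. The two ingredients
described above occupy Sections~\ref{sec:tilt} and~\ref{sec:cores}. They are
combined in Section~\ref{sec:sparse}, where we prove Theorems~\ref{thm:sparse}
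and~\ref{thm:core} and Corollary~\ref{cor:transition}. Section~\ref{sec:dense}
treats the dense regime and Section~\ref{sec:bounded} treats bounded deviations.

\section{Preliminaries}\label{sec:prelim}

Inequalities are claimed only for large $N$. Implicit constants may depend on $k$
and on any parameter that has been fixed.

\begin{fact}\label{fact:sunflower}
  Each element of $\br N$ lies in at most $kN$ progressions and each pair of
  elements lies in at most $\binom k2$. Among any $\Delta/2$ or more progressions
  that contain $v$, there are $\lceil\Delta/k^3\rceil$ that pairwise intersect
  only in $v$.
\end{fact}
\begin{proof}
  A progression is determined by the values and the positions of two of its
  terms. For the last assertion, choose progressions greedily. Each choice uses
  up at most $(k-1)\binom k2\le k^3/2$ candidates.
\end{proof}

The only extremal result that we need is due to Green--Sisask~\cite{GS} for $k=3$
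and is~\cite[Theorem~2.4]{BGSZ} in general. The bounds on $A(\br n)$ below follow
from $A(\br n)=\sum_{i=0}^{n-1}\lfloor i/(k-1)\rfloor$.

\begin{lemma}\label{lem:interval}
  If $|U|=n$, then $A(U)\le A(\br n)$. Moreover,
  $n^2/\kappa^2-2n\le A(\br n)\le n^2/\kappa^2$.
\end{lemma}

There are $\Theta(N^3)$ pairs of progressions that share exactly one element and
$\Theta(N^2)$ pairs that share at least two. Hence
\begin{equation}\label{eq:var}
  \sigma^2=\sum_{B,B'\in\APk}p^{|B\cup B'|}\big(1-p^{|B\cap B'|}\big)
  =\Theta\big((1-p)\,\mu\,(1+Np^{k-1})\big).
\end{equation}
Since $(2k-1)/3<k-5/4$, it follows that
\begin{equation}\label{eq:gap}
  (\sigma^2L)^{1/3}\gg Np^{k-5/4}\qquad\text{whenever }p\ll1.
\end{equation}

For $y\ge0$, put $\lambda_y\coloneqq I'(y)=\log(1+y/\sigma^2)$. Then
$I(y)=\lambda_yy-\sigma^2(e^{\lambda_y}-1-\lambda_y)$. As $\lambda_y$ is an
increasing and concave function of $y$, we have, for all $\theta\in[0,1]$,
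\begin{equation}\label{eq:I}
  \lambda_{\theta y}\ge\theta\lambda_y,\qquad I(\theta y)\ge\theta^2I(y),\qquad
  y\lambda_y/2\le I(y)\le y\lambda_y\le y^2/\sigma^2.
\end{equation}
One of $x$ and $t-x$ is always at least $t/2$, and so~\eqref{eq:I} implies
\begin{equation}\label{eq:Phi}
  \Phi(\theta t)\ge\theta^2\Phi(t),\qquad
  \tfrac14\min\{I(t),\kappa\sqrt t\,L\}\le\Phi(t)\le\min\{I(t),\kappa\sqrt t\,L\}.
\end{equation}

\section{Sets with small degrees}\label{sec:tilt}

Let $\cD_\Delta$ be the family of all $R\subseteq\br N$ in which no element has
degree larger than $\Delta$. This family is closed under taking subsets. Put
$\eta\coloneqq1/(100k)$.

\begin{definition}
  A sequence of pairs $(\cD,\lambda^*)$ is a \emph{truncation} if one of the
  following holds:
  \begin{enumerate}[label=(T\arabic*)]
  \item\label{T1} $p\ll1$, $\cD=\cD_\Delta$, and $\lambda^*=\eta L/\Delta$, where
    $\Delta\gg1$ and $\Delta\ge Np^{k-5/4}$;
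  \item\label{T2} $\cD$ comprises all subsets of $\br N$ and
    $0<\lambda^*\ll1/N$.
  \end{enumerate}
\end{definition}

\begin{proposition}\label{prop:light}
  Let $(\cD,\lambda^*)$ be a truncation and let $y\gg\max\{1,\sigma\}$. Then
  \begin{equation}\label{eq:light-upper}
    -\log\Pr(\bR\in\cD,\ X\ge\mu+y)\ge(1-o(1))\cdot\min\{I(y),\lambda^*y/2\}.
  \end{equation}
  If $\lambda_y\le\lambda^*/2$, then the left-hand side equals
  $(1+o(1))\cdot I(y)$.
\end{proposition}

We shall derive the proposition from two lemmas. In case~\ref{T1}, we write
\begin{equation}\label{eq:bxi}
  b\coloneqq\lceil\Delta/k^3\rceil\qquad\text{and}\qquad\xi\coloneqq p^{b/6}.
\end{equation}
Observe that $\log N\ll bL$. This follows from $b\gg1$ if $p\le N^{-1/k}$, and
from $\Delta\ge N^{1/k}$ otherwise. In particular, $Np^{b/5}\le\xi\le N^{-5}$.

\begin{lemma}\label{lem:degrees}
  Assume~\ref{T1}. Let $\Qr$ be a probability measure such that
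  $\Qr(S\subseteq\bR)\le p^{(1-\eta)|S|}$ for all $S\subseteq\br N$. Then
  $\Qr(\bR\cup S\notin\cD)\le\xi$ whenever $|S|\le k$. In particular,
  $\Pr(\bR\notin\cD)\le\xi$.
\end{lemma}

\begin{lemma}\label{lem:laplace}
  Let $(\cD,\lambda^*)$ be a truncation and let
  $\Lambda(\lambda)\coloneqq\log\Ex[e^{\lambda X}\ind_{\bR\in\cD}]$. Uniformly in
  $\lambda\in[0,\lambda^*]$,
  \[
    \Lambda'(\lambda)=\mu+(1+o(1))\cdot\sigma^2(e^\lambda-1)+o(1).
  \]
\end{lemma}

For $\lambda\ge0$, we denote by $\Qr_\lambda$ the probability measure whose
density with respect to $\Pr$ is
$e^{\lambda X-\Lambda(\lambda)}\ind_{\bR\in\cD}$. The mean of $X$ under
$\Qr_\lambda$ is $\Lambda'(\lambda)$.

\subsection{Derivation of Proposition~\ref{prop:light}}

We follow the usual proof of the G\"artner--Ellis theorem. By
Lemma~\ref{lem:degrees}, $-o(1)\le\Lambda(0)\le0$. If $\lambda\le\lambda^*$ and
$\sigma^2(e^\lambda-1)\le2y$, then integrating the estimate of
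Lemma~\ref{lem:laplace} gives
\begin{equation}\label{eq:Lambda}
  \Lambda(\lambda)=\Lambda(0)+\lambda\mu+\sigma^2(e^\lambda-1-\lambda)+o(\lambda y).
\end{equation}
Take $\lambda\coloneqq\min\{\lambda_y,\lambda^*\}$. By Markov's inequality, the
left-hand side of~\eqref{eq:light-upper} is at least
\[
  \lambda y-\sigma^2(e^\lambda-1-\lambda)-o(\lambda y).
\]
The main term here equals $I(y)$ when $\lambda=\lambda_y$. It is always at least
$\lambda y/2$, because $e^\lambda-1-\lambda\le\lambda(e^\lambda-1)/2$. This
proves~\eqref{eq:light-upper}.

Suppose now that $\lambda_y\le\lambda^*/2$, so that the minimum
in~\eqref{eq:light-upper} is $I(y)$. Fix $\eps\in(0,1/4)$ and let
$\beta_j\coloneqq\lambda_{(1+j\eps)y}\le\lambda^*$ for $j\in\{1,2,3\}$. Then
$\Lambda'(\beta_j)=\mu+(1+j\eps+o(1))y$ and
$(\beta_{j+1}-\beta_j)y\ge\eps y^2/(\sigma^2+2y)\gg1$. Markov's inequality and
the convexity of $\Lambda$ give
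\begin{align*}
  \Qr_{\beta_2}(X<\mu+y)
  &\le\exp\big(-(\beta_2-\beta_1)(\Lambda'(\beta_1)-\mu-y)\big)=o(1),\\
  \Qr_{\beta_2}(X>\mu+(1+4\eps)y)
  &\le\exp\big(-(\beta_3-\beta_2)(\mu+(1+4\eps)y-\Lambda'(\beta_3))\big)=o(1).
\end{align*}
Consequently,
\[
  \Pr(\bR\in\cD,\ X\ge\mu+y)\ge\tfrac12\exp\big(\Lambda(\beta_2)-\beta_2(\mu+(1+4\eps)y)\big).
\]
By~\eqref{eq:Lambda}, the exponent is
$-I((1+2\eps)y)-(2\eps+o(1))\beta_2y-o(1)$. By~\eqref{eq:I} and since
$I(y)\gg1$, this is at least $-(1+O(\eps))I(y)$, with an absolute implicit
constant. As $\eps$ was arbitrary, we are done.\qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
  Suppose that $v$ has degree larger than $\Delta$ in $\bR\cup S$. At most $k^3$
  progressions contain both $v$ and another element of $S$. Thus at least
  $\Delta/2$ progressions $B\ni v$ satisfy $B\setminus\{v\}\subseteq\bR$, and by
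  Fact~\ref{fact:sunflower} some $b$ of them pairwise intersect only in $v$. The
  expected number of such configurations is at most
  \[
    \frac N{b!}\big(kNp^{(1-\eta)(k-1)}\big)^b
    \le N\big(ek^4p^{1/4-1/100}\big)^b\le Np^{b/5}\le\xi.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
  Write $\Qr\coloneqq\Qr_\lambda$, so that
  $\Lambda'(\lambda)=\sum_{B\in\APk}\Qr(B\subseteq\bR)$. Given $S\subseteq\br N$,
  let $\cG_S$ be the event that $\bR\cup S\in\cD$ and, for $S'\subseteq S$, let
  \[
    Y_{S'}\coloneqq A\big((\bR\setminus S)\cup S'\big)-A(\bR\setminus S).
  \]
  These depend only on $\bR\setminus S$, and $0\le Y_{S'}\le Y_S$. Denote by
  $\Ex'$ the average over a $p$-biased random subset $S'$ of $S$. Since $\cD$ is
  closed under taking subsets,
  \begin{equation}\label{eq:identity}
    \Qr(S\subseteq\bR\mid\bR\setminus S)
    =p^{|S|}\cdot\ind_{\cG_S}\cdot\frac{e^{\lambda Y_S}}{\Ex'[e^{\lambda Y_{S'}}]}.
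  \end{equation}
  All error terms below are uniform in $\lambda$ and $S$.

  Assume first~\ref{T2}. If $|S|\le k$, then $\lambda Y_S\le\lambda^*k^2N=o(1)$,
  so the right-hand side of~\eqref{eq:identity} equals
  $p^{|S|}\big(1+(1+o(1))\lambda\,\Ex'[Y_S-Y_{S'}]\big)$. In particular,
  $\Qr(S\subseteq\bR)=(1+o(1))p^{|S|}$. If $S$ is a progression $B$, then
  \[
    \Ex'[Y_B-Y_{S'}]=\sum_{B'\in\APk}\big(1-p^{|B\cap B'|}\big)\ind_{B'\setminus B\subseteq\bR}.
  \]
  Taking expectations, summing over $B$, and using~\eqref{eq:var}, we get
  $\Lambda'(\lambda)=\mu+(1+o(1))\lambda\sigma^2$. This is the assertion, since
  $\lambda=o(1)$.

  From now on assume~\ref{T1}. On $\cG_S$, we have $Y_S\le|S|\Delta$ and thus
  $e^{\lambda Y_S}\le p^{-\eta|S|}$. Hence~\eqref{eq:identity} yields the crude
  bound
  \begin{equation}\label{eq:crude}
    \Qr(S\subseteq\bR)\le p^{(1-\eta)|S|}\qquad\text{for all }S\subseteq\br N,
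  \end{equation}
  and Lemma~\ref{lem:degrees} applies to $\Qr$. Let $|S|\le k$. On $\cG_S$, we
  have $e^{\lambda Y_S}\le p^{-1/100}$. Further,
  $1\le\Ex'[e^{\lambda Y_{S'}}]\le1+kp(e^{\lambda Y_S}-1)$, because $S'$ is empty
  with probability at least $1-kp$. The fraction in~\eqref{eq:identity} is
  therefore $1+(1+o(1))(e^{\lambda Y_S}-1)$, and so
  \begin{equation}\label{eq:marginal}
    \Qr(S\subseteq\bR)=p^{|S|}\Big(1+O(\xi)+(1+o(1))\,
    \Ex_\Qr\big[(e^{\lambda Y_S}-1)\ind_{\cG_S}\big]\Big).
  \end{equation}

  Let $Z_S$ count the progressions $B'$ that intersect $S$ and satisfy
  $\emptyset\ne B'\setminus S\subseteq\bR$. Then $Y_S=Z_S+1$ if $S$ is a
  progression and $Y_S=Z_S$ if $|S|<k$. Put $a\coloneqq Np^{k-1}$ and
  $w\coloneqq(a+p)p^{-1/100}$. There are $O(N)$ progressions that meet $S$ in one
  element and $O(1)$ that meet it in more. Moreover, for a given $B'$, only
  $O(1)$ progressions meet both $S$ and $B'\setminus S$. So~\eqref{eq:crude}
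  gives
  \begin{equation}\label{eq:Z}
    \Ex_\Qr[Z_S]=O(w)\qquad\text{and}\qquad\Ex_\Qr[Z_S^2]=O(w+w^2).
  \end{equation}
  The lower bounds on $\Delta$ in~\ref{T1} imply that
  $\lambda w\le2Lp^{1/4-1/100}\le p^{1/5}$.

  If $|S|<k$, then the expectation in~\eqref{eq:marginal} is at most
  $p^{-1/100}\lambda\,\Ex_\Qr[Z_S]=o(1)$. Thus
  $\Qr(S\subseteq\bR)=(1+o(1))p^{|S|}$ for all such $S$. For every progression
  $B$, it follows that $\Ex_\Qr[Z_B]=(1+o(1))\zeta_B$, where
  \[
    \zeta_B\coloneqq\sum_{B'\ne B,\ B'\cap B\ne\emptyset}p^{|B'\setminus B|}=O(w).
  \]
  On $\cG_B$, Taylor's theorem gives
  \[
    0\le(e^{\lambda Y_B}-1)-(e^\lambda-1+\lambda Z_B)
    \le(e^\lambda-1)\lambda Z_B+p^{-1/100}\lambda^2Z_B^2.
  \]
  By~\eqref{eq:Z} and $\lambda w\le p^{1/5}$, the mean of the right-hand side is
  \[
    O\big((e^\lambda-1)p^{1/5}+p^{1/5-1/100}\lambda(1+w)\big)=o\big((e^\lambda-1)(1+a)\big).
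  \]
  The complement of $\cG_B$ contributes at most $(e^\lambda+\lambda N^2)\xi$ to
  the mean of $e^\lambda-1+\lambda Z_B$. Also, we may replace $\lambda\zeta_B$ by
  $(e^\lambda-1)\zeta_B$, as the difference is at most
  $(e^\lambda-1)\lambda\zeta_B=o(e^\lambda-1)$. Since $p^ke^\lambda\le1$, we
  conclude from~\eqref{eq:marginal} that
  \[
    \Qr(B\subseteq\bR)=p^k+p^k(e^\lambda-1)\big(1+\zeta_B+o(1+a)\big)+O(N^2\xi),
  \]
  where we also used $\zeta_B=O(1+a)$. Finally, we sum over $B$.
  By~\eqref{eq:var}, we have $\sum_Bp^k(1+\zeta_B)=(1+o(1))\sigma^2$ and
  $\mu(1+a)=O(\sigma^2)$, whereas $N^4\xi=o(1)$.
\end{proof}

\section{The cost of a core}\label{sec:cores}

Throughout this section, we work under the assumptions of Theorem~\ref{thm:core},
with $\eps$ and $\delta$ as in its statement. We set
\begin{equation}\label{eq:Delta}
  m\coloneqq\sqrt t,\qquad\Delta\coloneqq\delta m/2,\qquad
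  \cD\coloneqq\cD_\Delta,\qquad\lambda^*\coloneqq\eta L/\Delta.
\end{equation}
Since $t^2/\sigma^2\ge I(t)=\Omega(mL)$, we have $m^3=\Omega(\sigma^2L)$. So
$(\cD,\lambda^*)$ satisfies~\ref{T1}, by~\eqref{eq:gap}. We keep the
notation~\eqref{eq:bxi}, write $\core$ for $\core_{2\Delta}$, and define
\[
  F_\eps(U)\coloneqq|U|\,L+I\big((1-\eps)t-A(U)\big).
\]

\begin{proposition}\label{prop:joint}
  For every sequence $\phi\le2kmL$,
  \[
    \Pr\big(X\ge\mu+t\text{ and }F_\eps(\core(\bR))\ge\phi\big)\le\exp\big(-\phi+o(mL)\big).
  \]
\end{proposition}

Let $\cC$ be the family of all $U\subseteq\br N$ with $\core(U)=U$ and
$|U|\le26k^2m$; it includes the empty set. The proposition follows from the next
two lemmas by a union bound over $\cC$.

\begin{lemma}\label{lem:count}
  We have $\log|\cC|=o(mL)$.
\end{lemma}

\begin{lemma}\label{lem:one-core}
  We have $\Pr(\core(\bR)\notin\cC)\le e^{-2kmL}$ and, uniformly in $U\in\cC$,
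  \[
    \Pr\big(X\ge\mu+t\text{ and }\core(\bR)=U\big)\le\exp\big(-\min\{F_\eps(U),2kmL\}+o(mL)\big).
  \]
\end{lemma}

\subsection{Counting cores}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
  Let $h\coloneqq bm^{-2/3}/2=\Theta(m^{1/3})$. For $V\subseteq\br N$, let $W(V)$
  be the set of all elements that lie in at least $h$ progressions $B$ with
  $|B\cap V|\ge2$. There are at most $k^2|V|^2$ such progressions, so
  $|W(V)|\le k^3|V|^2/h$.

  Fix $U\in\cC$ and let $V$ be an $m^{-1/3}$-biased random subset of $U$. By
  Fact~\ref{fact:sunflower}, each $v\in U$ lies in $b$ progressions
  $B\subseteq U$ for which the sets $B\setminus\{v\}$ are pairwise disjoint. Each
  of these sets contains two elements of $V$ with probability at least
  $m^{-2/3}$, independently of the others. Chernoff's inequality gives
  $\Pr(v\notin W(V))\le e^{-h/4}$, and so $U\subseteq W(V)$ with probability
  $1-o(1)$. By Markov's inequality, $|V|\le52k^2m^{2/3}$ with probability at
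  least $1/2$. Some $V$ has both properties, and then $|W(V)|=O(m)$. Choosing
  first $V$ and then a subset of $W(V)$, we obtain
  \[
    \log|\cC|=O(m^{2/3}\log N+m).
  \]
  Finally, $L\gg1$ and $\log N\ll m^{1/3}L$. Indeed, either $p\le N^{-1/k}$ or
  $m\ge\Delta\ge N^{1/k}$.
\end{proof}

\subsection{Absorbing stars}

\begin{definition}
  Let $S\subseteq\br N$. An \emph{$S$-star} consists of an element $v\in\br N$
  and a set of $b$ progressions $B\ni v$ for which the sets
  $B\setminus(S\cup\{v\})$ are nonempty and pairwise disjoint. The union of these
  sets is the \emph{rim} of the star. A \emph{chain} of length $j$ from $S_0$ is
  a sequence of $j$ stars in which the $i$th is an $S_{i-1}$-star, where $S_i$
  denotes the union of $S_{i-1}$ and the rim of the $i$th star. We say that the
  chain \emph{ends} at $S_j$. A subset $S$ of $R$ is \emph{saturated} in $R$ if
  no $S$-star has its rim in $R$.
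\end{definition}

\begin{lemma}\label{lem:saturated}
  If $S$ is saturated in $R$, then
  \begin{enumerate}[(i)]
  \item $R\setminus S\in\cD$ and $|\core(R)|\le2|S|$;
  \item if $\core(R)\subseteq S$, then
    $A(R)\le A(\core(R))+A(R\setminus S)+3\Delta|S|$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Fact~\ref{fact:sunflower}, each $v\in R$ lies in at most $\Delta$
  progressions $B\subseteq R$ with $B\setminus\{v\}\not\subseteq S$. Applied to
  $v\notin S$, this shows that $R\setminus S\in\cD$. Applied to $v\in S$, it
  shows that at most $\Delta|S|$ progressions in $R$ meet both $S$ and
  $R\setminus S$. Each $v\in\core(R)\setminus S$ has degree at least $2\Delta$ in
  $R$, so at least $\Delta$ of these progressions satisfy $B\setminus S=\{v\}$.
  Hence $|\core(R)\setminus S|\le|S|$, which proves~(i).

  Every subset of $R$ that strictly contains $\core(R)$ has an element of degree
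  less than $2\Delta$, and this element lies outside $\core(R)$. Deleting such
  elements from $S$ one at a time, we find that
  $A(S)\le A(\core(R))+2\Delta|S|$. This gives~(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one-core}]
  Suppose that $|S|\le40k^2m$. At most $k^2|S|$ progressions contain a given $v$
  and another element of $S$. Therefore the sum of $p^{|P|}$ over all $S$-stars,
  with $P$ the rim of the star, is at most
  \[
    \frac N{b!}\big(kNp^{k-1}+k^2|S|p\big)^b\le N\big(ek^4p^{1/4}+O(p)\big)^b\le Np^{b/5}\le\xi.
  \]
  Let $n\coloneqq\lceil12km/b\rceil$, so that $\xi^n\le e^{-2kmL}$. The rims of
  $n$ stars have at most $nkb\le13k^2m$ elements in total. By induction, if
  $|S_0|\le26k^2m$ and $0\le j\le n$, then
  \begin{equation}\label{eq:chains}
    \sum_{\text{chains of length $j$ from $S_0$}}p^{|S_j|}\le p^{|S_0|}\xi^j.
  \end{equation}

  Given $S_0\subseteq\bR$, build a chain from $S_0$ greedily, using stars with
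  rims in $\bR$. Either the chain reaches length $n$, or it ends earlier at a set
  that is saturated in $\bR$. Take first $S_0=\emptyset$. By~\eqref{eq:chains},
  the first alternative has probability at most $\xi^n$. Under the second,
  Lemma~\ref{lem:saturated}(i) gives $|\core(\bR)|\le26k^2m$. This proves the
  first assertion.

  Now fix $U\in\cC$. If $A(U)\ge(1-\eps)t$, then
  $\Pr(U\subseteq\bR)=e^{-F_\eps(U)}$ and there is nothing to prove. Otherwise,
  $y\coloneqq(1-\eps/2)t-A(U)\ge\eps t/2$. Let
  $\cA\coloneqq\{R\in\cD:A(R)\ge\mu+y\}$. Suppose that $X\ge\mu+t$ and
  $\core(\bR)=U$, and build the greedy chain from $S_0=U$. If it ends at a
  saturated set $S$, then $3\Delta|S|\le60k^2\delta t\le\eps t/2$, and
  Lemma~\ref{lem:saturated} shows that $\bR\setminus S\in\cA$. For every fixed
  $S$ with $|S|\le40k^2m$, independence gives
  \[
    \Pr(S\subseteq\bR,\ \bR\setminus S\in\cA)
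    =\frac{p^{|S|}}{(1-p)^{|S|}}\cdot\Pr(\bR\cap S=\emptyset,\ \bR\in\cA)
    \le p^{|S|}e^{o(mL)}\,\Pr(\bR\in\cA).
  \]
  Summing over all chains with the help of~\eqref{eq:chains}, we obtain
  \[
    \Pr\big(X\ge\mu+t,\ \core(\bR)=U\big)
    \le p^{|U|}\Big(\xi^n+\sum_{j=0}^{n-1}\xi^je^{o(mL)}\,\Pr(\bR\in\cA)\Big).
  \]
  Our choice of $\delta$ ensures that
  $\lambda^*y/2\ge\eta\eps mL/(2\delta)\ge2kmL$. Thus
  Proposition~\ref{prop:light} yields
  \[
    \Pr(\bR\in\cA)\le\exp\big(-\min\{I(y),2kmL\}+o(mL)\big).
  \]
  This bound is uniform in $U$, as we may apply the proposition to the worst $y$
  for each $N$. Since $|U|L+I(y)\ge F_\eps(U)$, the proof is complete.
\end{proof}

\section{The sparse regime}\label{sec:sparse}

Passing to a subsequence, it is enough to prove Theorem~\ref{thm:sparse} when
$I(t)\ll\sqrt t\,L$ and when $I(t)=\Omega(\sqrt t\,L)$.

\subsection{Proof of Theorem~\ref{thm:sparse} in the absence of localisation}

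Suppose that $I(t)\ll\sqrt t\,L$, so that $\lambda_t\ll L/\sqrt t$
by~\eqref{eq:I}. For all $x\in[0,t]$, we have
$I(t)-I(t-x)\le x\lambda_t\le\kappa\sqrt x\,L$, and hence $\Phi(t)=I(t)$. Let
$\Delta\coloneqq\eta L/(2\lambda_t)\gg\sqrt t$. As
$\lambda_t^3\le(t/\sigma^2)\cdot(L^2/t)$, we also have
$\Delta=\Omega((\sigma^2L)^{1/3})$. By~\eqref{eq:gap}, the pair
$(\cD_\Delta,2\lambda_t)$ satisfies~\ref{T1}, and Proposition~\ref{prop:light}
gives
\[
  \Pr(\bR\in\cD_\Delta,\ X\ge\mu+t)=\exp\big(-(1+o(1))I(t)\big).
\]
By Lemma~\ref{lem:degrees},
$\Pr(\bR\notin\cD_\Delta)\le\exp(-\Delta L/(6k^3))$. This is negligible, because
$\Delta L\gg\sqrt t\,L\gg I(t)$.\qed

\medskip
In the next two subsections, we assume that $I(t)=\Omega(\sqrt t\,L)$. We fix
$\eps\in(0,1)$ and $0<\delta\le\eps/(400k^2)$ and use the
notation~\eqref{eq:Delta}. By~\eqref{eq:Phi}, we have $\Phi(t)=\Theta(mL)$ and
$\Phi(t)\le\kappa mL\le kmL$.

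\subsection{Proof of the lower bound in the presence of localisation}

Let $x$ attain the minimum in the definition of $\Phi(t)$ and put
$y\coloneqq t-x$. Let $U\coloneqq\br n$, where
$n\coloneqq\min\{N,\lceil\kappa\sqrt{x+4\eps t}\,\rceil\}\le3\kappa m$, and let
$\cE$ be the event that $\bR\in\cD$ and $X\ge\mu+y-2\eps t$. We claim that
\begin{equation}\label{eq:plant}
  \Pr(X\ge\mu+t)\ge p^n\cdot\Pr(\cE).
\end{equation}
If $n=N$, this follows from~\eqref{eq:range}. Otherwise, $A(U)\ge x+3\eps t$ by
Lemma~\ref{lem:interval}. On $\cE$, we have
$A(\bR\setminus U)\ge X-n\Delta\ge\mu+y-3\eps t$. The event
$A(\bR\setminus U)\ge\mu+y-3\eps t$ is independent of the event $U\subseteq\bR$,
and together they imply $X\ge\mu+t$. This proves~\eqref{eq:plant}.

If $y\le\eps t$, then $\Pr(\cE)=1-o(1)$, by Chebyshev's inequality and
Lemma~\ref{lem:degrees}. If $y>\eps t$, then
\[
  \lambda_y\le\frac{2I(y)}y\le\frac{2\Phi(t)}{\eps t}\le\frac{2kL}{\eps m}\le\frac{\lambda^*}2,
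\]
and Proposition~\ref{prop:light} gives $\Pr(\cE)\ge\exp(-(1+o(1))I(y))$. In both
cases,
\[
  -\log\Pr(X\ge\mu+t)\le\kappa\sqrt x\,L+I(y)+(2\kappa\sqrt\eps+o(1))mL.
\]
As $\eps$ is arbitrary, $-\log\Pr(X\ge\mu+t)\le(1+o(1))\Phi(t)$.\qed

\subsection{Proof of the upper bound in the presence of localisation}

Lemma~\ref{lem:interval} states that $|U|\ge\kappa\sqrt{A(U)}$ for every $U$.
With~\eqref{eq:Phi}, this gives
\[
  F_\eps(U)\ge\Phi\big((1-\eps)t\big)\ge(1-\eps)^2\Phi(t)\qquad\text{for all }U\subseteq\br N.
\]
Proposition~\ref{prop:joint} with $\phi=(1-\eps)^2\Phi(t)$ now shows that
$-\log\Pr(X\ge\mu+t)\ge((1-\eps)^2-o(1))\Phi(t)$. This completes the proof of
Theorem~\ref{thm:sparse}. To obtain Theorem~\ref{thm:core}, apply
Proposition~\ref{prop:joint} with $\phi=(1+\eps)\Phi(t)$ and divide by
$\Pr(X\ge\mu+t)=\exp(-(1+o(1))\Phi(t))$.\qed

\subsection{Proof of Corollary~\ref{cor:transition}}

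The assumptions imply that $\sigma^2\gg L^2$, so that $1\ll\sigma\ll t\ll\sigma^2$.
They also imply that $t\ll N^2$. Thus Theorem~\ref{thm:sparse} applies, and
$I(y)=(1+o(1))y^2/(2\sigma^2)$ uniformly for $y\in[0,t]$. Let
$\theta\coloneqq\kappa\sigma^2L/t^{3/2}=(2/(3\alpha))^{3/2}$ and
$\psi(u)\coloneqq\max\{1-u,0\}^2/2+\theta\sqrt u$ for $u\ge0$. Then
$\Phi(t)=(\min\psi+o(1))\,t^2/\sigma^2$.

For $u\in(0,1]$, we have $\psi(u)\le\psi(0)$ if and only if
$\theta\le\sqrt u\,(1-u/2)$. The right-hand side is largest at $u=2/3$, where it
equals $(2/3)^{3/2}$. So $0$ minimises $\psi$ when $\alpha\le1$, and it is the
only minimiser when $\alpha<1$. When $\alpha>1$, the only minimiser is the larger
root in $(0,1)$ of $2(1-u)\sqrt u=\theta$, which is $z(\alpha)$. In every case,
$\min\psi=(1-z)(1+3z)/2$.

For the second assertion, apply Theorem~\ref{thm:core} with a small $\eps'$ in
place of $\eps$ and divide its conclusion by $t^2/\sigma^2$. With
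$u\coloneqq A(U)/t$, we get
\[
  \psi(u)+\theta\Big(\frac{|U|}{\kappa\sqrt t}-\sqrt u\Big)\le\min\psi+O(\eps')+o(1).
\]
The expression in parentheses is nonnegative, by Lemma~\ref{lem:interval}. As
$\psi$ is continuous, tends to infinity, and has the unique minimiser $z$, the
claim follows if $\eps'$ is small enough.\qed

\section{The dense regime}\label{sec:dense}

Under the assumptions of Theorem~\ref{thm:dense}, we have
$\sigma^2=\Theta((1-p)N^3)$, by~\eqref{eq:var}, and $t=O((1-p)N^2)$.
Hence~\eqref{eq:range} implies that $(1-p)N\gg1$ and $\sigma\gg1$.

\subsection{Moderate deviations}

If $\tau=0$, then $\lambda_t\le t/\sigma^2\ll1/N$.
Proposition~\ref{prop:light}, applied in case~\ref{T2} with
$\lambda^*=2\lambda_t$, gives the rate $(1+o(1))I(t)=(1+o(1))t^2/(2\sigma^2)$.
This proves Theorem~\ref{thm:dense}(a).\qed

\subsection{Densities close to one}

Let $w\coloneqq(1-p)N$ and $W\coloneqq\br N\setminus\bR$. The number $d(v)$ of
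progressions that contain $v$ equals $(\rho(v/N)+o(1))N$, uniformly in $v$. We
have $\rho\ge1/(k-1)$ and $\bar\rho\coloneqq\int_0^1\rho=k/\kappa^2$. Set
$V\coloneqq\sum_{v\in W}d(v)/N$, so that $|W|\le kV$. The number
$Y\coloneqq|\APk|-X$ of progressions that meet $W$ satisfies
\[
  \max\{NV/k,\ NV-k^2|W|^2\}\le Y\le NV.
\]
The upper-tail event is $Y\le|\APk|-\mu-t=(\bar\rho-\tau+o(1))wN$. On this event,
$V=O(w)$ and so $|W|^2=o(wN)$. For each fixed $\eps>0$, the event therefore lies
between $\{V\le(\bar\rho-\tau-\eps)w\}$ and $\{V\le(\bar\rho-\tau+\eps)w\}$.

For every real $\lambda$, independence gives
$w^{-1}\log\Ex[e^{-\lambda V}]\to\int_0^1(e^{-\lambda\rho}-1)$. By the
G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ}, for all $x\in(0,\bar\rho)$,
\[
  -\frac1w\log\Pr(V\le xw)\to\sup_{\lambda\ge0}\Big\{-\lambda x+\int_0^1\big(1-e^{-\lambda\rho(u)}\big)\,du\Big\}.
\]
The right-hand side is continuous on $[0,\bar\rho]$ and equals one at $x=0$.
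Letting $\eps\to0$ proves Theorem~\ref{thm:dense}(c). In the extreme case
$\tau=\bar\rho$, we use $\Pr(W=\emptyset)=e^{-(1+o(1))w}$ as the lower bound on
the probability.\qed

\subsection{Large deviations at constant density}

For $f\colon\br N\to[0,1]$, let $A(f)\coloneqq\sum_{B\in\APk}\prod_{n\in B}f(n)$,
and define
\[
  \varphi_N(p,s)\coloneqq\inf\Big\{\frac1N\sum_{n\in\br N}h_p(f(n)):A(f)\ge sN^2\Big\}.
\]
The following is a special case of~\cite[Theorem~2.1]{BGSZ}. That paper counts
pairs $(n,d)\in\ZZ^2$, which replaces $A$ by $2A+O(N)$.

\begin{theorem}[\cite{BGSZ}]\label{thm:BGSZ}
  Suppose that $p\to p_0\in(0,1)$ and $s_N\to s\in(p_0^k\kappa^{-2},\kappa^{-2})$.
  For every fixed $\eps>0$,
  \[
    \varphi_N(p,s-\eps)-o(1)\le-\tfrac1N\log\Pr(X\ge s_NN^2)\le\varphi_N(p,s+\eps)+o(1).
  \]
\end{theorem}

Since $h_p\to h_{p_0}$ uniformly, we may regard $p$ as fixed when studying
$\varphi_N$. For profiles with the same modulus, write
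$\|f-g\|_1\coloneqq q^{-1}\sum_a\int|f_a-g_a|$, and note that
\begin{equation}\label{eq:lip}
  |T(f)-T(g)|\le k\|f-g\|_1.
\end{equation}

\begin{lemma}\label{lem:J}
  The function $J_p$ is positive and continuous on
  $(p^k\kappa^{-2},\kappa^{-2}]$, and $J_p(\kappa^{-2})=L$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
  Fix $p\in(0,1)$ and $\eps>0$. If $N$ is large, then for every
  $f\colon\br N\to[0,1]$ there is a profile $\tilde f$ such that
  \[
    T(\tilde f)\ge\frac{A(f)}{N^2}-\eps\qquad\text{and}\qquad
    H_p(\tilde f)\le\frac1N\sum_{n\in\br N}h_p(f(n))+\eps.
  \]
\end{lemma}

\begin{proof}[Derivation of Theorem~\ref{thm:dense}(b)]
  Let $s\in(p^k\kappa^{-2},\kappa^{-2})$. The two lemmas give
  $\liminf\varphi_N(p,s)\ge J_p(s)$. Conversely, let $f$ be a profile with
  $T(f)>s$. Both $T$ and $H_p$ are continuous in $\|\cdot\|_1$, so we may assume
  that the functions $f_a$ are continuous on $[0,1]$. Taking Riemann sums for
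  $n\mapsto f_{n\bmod q}(n/N)$ shows that $\limsup\varphi_N(p,s)\le H_p(f)$. By
  the continuity of $J_p$, we conclude that $\varphi_N(p,s)\to J_p(s)$.
  Theorem~\ref{thm:BGSZ} now yields the assertion for $s<\kappa^{-2}$. The case
  $s=\kappa^{-2}$ follows from monotonicity, Lemma~\ref{lem:J}, and the bound
  $\Pr(X\ge\mu+t)\ge p^N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
  The constant profiles $p$ and $1$ satisfy $T(p)=p^k\kappa^{-2}$ and
  $T(1)=\kappa^{-2}$. Positivity follows from~\eqref{eq:lip} and Pinsker's
  inequality $H_p(f)\ge2\|f-p\|_1^2$. For $\theta\in[0,1]$, the profile
  $g\coloneqq(1-\theta)f+\theta$ satisfies
  $T(g)\ge(1-\theta^k)T(f)+\theta^k\kappa^{-2}$ and, by convexity,
  $H_p(g)\le H_p(f)+\theta L$. Hence
  $J_p(s+\theta^k(\kappa^{-2}-s))\le J_p(s)+\theta L$. As $J_p$ is nondecreasing,
  it is continuous at every $s<\kappa^{-2}$. Finally,
  \[
    \kappa^{-2}-T(f)\ge\frac1q\sum_a\int_0^1(1-f_a(u))\,\frac{1-u}{k-1}\,du.
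  \]
  So $T(f)\to\kappa^{-2}$ forces $\|1-f\|_1\to0$ and $H_p(f)\to L$.
\end{proof}

The proof of Lemma~\ref{lem:transfer} uses higher-order Fourier analysis, with
the terminology of~\cite{GT}. A polynomial sequence adapted to a filtered
nilmanifold $G/\Gamma$ of degree at most $k-2$ is a sequence of the form
$g(n)=g_0\prod_{i=1}^{k-2}g_i^{\binom ni}$ with $g_i\in G_{(i)}$. It is
\emph{$(Q,N)$-irrational} if, for each $i\ge1$, the distance from $\chi(g_i)$ to
$\ZZ$ is at least $Q/N^i$ for all nontrivial $i$-horizontal characters $\chi$ of
complexity at most $Q$; see~\cite[Appendix~A]{GT}. All that we need to know about
these characters is that they form a finite set of continuous homomorphisms
$G_{(i)}\to\RR$ which does not depend on $g$ or $N$. We quote four results.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \emph{Regularity}~\cite[Theorem~1.2]{GT}. For every $\eps'>0$ and
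  every growth function $\cF$, there is an $M_0$ such that each
  $f\colon\br N\to[0,1]$ can be written as $\fn+\fs+\fu$, where the following
  holds for some $M\le M_0$. The functions $\fn$ and $\fn+\fs$ take values in
  $[0,1]$. We have $\|\fs\|_{L^2\br N}\le\eps'$ and
  $\|\fu\|_{U^{k-1}\br N}\le1/\cF(M)$. Finally,
  \[
    \fn(n)=F\big(g(n)\Gamma,\ n\bmod q,\ n/N\big),
  \]
  where $q\le M$, the filtered nilmanifold $G/\Gamma$ has degree at most $k-2$
  and complexity at most $M$, the function $F$ has Lipschitz norm at most $M$,
  and $g$ is $(\cF(M),N)$-irrational.
\item\label{R2} \emph{Counting}~\cite[Theorem~1.11]{GT}. Let $G/\Gamma$ and $q$
  be as above and let $g$ be $(Q,N)$-irrational. For every convex
  $P\subseteq[-N,N]^2$ and every Lipschitz function $F'$ on $(G/\Gamma)^k$, the
  sum of $F'\big((g(n+jd)\Gamma)_{j=0}^{k-1}\big)$ over the points $(n,d)\in P$
  in a given coset of $q\ZZ^2$ equals
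  \[
    q^{-2}\operatorname{vol}(P)\int F'\,d\nu+o(N^2).
  \]
  Here $\nu$ is a probability measure that depends only on the filtered
  nilmanifold and on $g(0)$. The error term is $o(N^2)$ as $Q,N\to\infty$,
  uniformly for bounded $M$ and bounded Lipschitz norm. The analogous statement
  holds for sums of $F'(g(n)\Gamma)$ over an interval. (Both systems of linear
  forms are translation-invariant, so they have the flag property required in the
  corrected version of~\cite{GT}.)
\item\label{R3} \emph{The generalised von Neumann inequality}
  (see~\cite[Section~4]{GT}). For all $f,f'\colon\br N\to[0,1]$, we have
  $|A(f)-A(f')|=O(\|f-f'\|_{U^{k-1}\br N}N^2+N)$.
\item\label{R4} \emph{The converse of the inverse
  theorem}~\cite[Proposition~1.4]{GTZ}. If a $1$-bounded function on $\br N$ has
  correlation at least $\eps$ with a nilsequence of degree at most $k-2$ and
  complexity at most $M$, then its $U^{k-1}\br N$-norm is bounded below by a
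  positive function of $\eps$ and $M$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
  It suffices to prove the lemma with $O(\eps)$ in place of $\eps$, where the
  implicit constants depend only on $k$. Fix a convex function $h$ on $[0,1]$
  that has a Lipschitz derivative and satisfies $|h-h_p|\le\eps$.
  Apply~\ref{R1} with $\eps'\coloneqq\eps/(1+\max|h'|)$ and with $\cF$ growing
  sufficiently fast in terms of $\eps$ and $h$. We may assume that $F$ takes
  values in $[0,1]$. By~\ref{R3} and the bound on $\fs$,
  \begin{equation}\label{eq:nil-count}
    |A(f)-A(\fn)|=O(\eps N^2).
  \end{equation}
  The function $h'\circ\fn$ is a nilsequence of degree at most $k-2$ whose
  complexity is bounded in terms of $M$ and $h$. To see this, consider the orbit
  $(g(n)\Gamma,n/q,n/(2N))$ in $G/\Gamma\times(\RR/\ZZ)^2$. By~\ref{R4}, its
  correlation with $\fu$ is at most $\eps$. Convexity gives
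  $h(f)\ge h(\fn)+h'(\fn)(\fs+\fu)$, and so
  \begin{equation}\label{eq:nil-entropy}
    \frac1N\sum_nh(f(n))\ge\frac1N\sum_nh(\fn(n))-2\eps.
  \end{equation}

  We now slow the sequence $g$ down. For an integer $N'$ that will tend to
  infinity while everything else stays fixed, define
  \[
    g'(n)\coloneqq g_0\prod_{i=1}^{k-2}g_i^{(N/N')^i\binom ni}
    \qquad\text{and}\qquad
    f'(n)\coloneqq F\big(g'(n)\Gamma,\ n\bmod q,\ n/N'\big)\quad\text{for }n\in\br{N'}.
  \]
  Let $Q\coloneqq\cF(M)$ and let $\chi$ be a nontrivial $i$-horizontal character
  of complexity at most $Q$. Its value at the $i$th coefficient of $g'$ is
  $(N/N')^i\chi(g_i)$. The modulus of this number is at least $Q/(N')^i$, and it
  is at most $1/2$ when $N'$ is large. Thus $g'$ is $(Q,N')$-irrational, and
  $g'(0)=g(0)$.

  Cut the triangle $\{(u,v):u,v>0,\ u+(k-1)v\le1\}$ into convex pieces of
  diameter at most $\eps/M$, the number of pieces being bounded in terms of
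  $\eps$ and $M$. Split the sums $A(\fn)$ and $A(f')$ according to the piece that
  contains $(n,d)/N$, respectively $(n,d)/N'$, and according to $(n,d)\bmod q$.
  In each part, the second argument of each factor $F$ is constant, and replacing
  the third argument by a constant changes each term by $O(\eps)$. After this
  replacement, \ref{R2} gives the same normalised main term in both sums. The
  same argument applies to the sums of $h\circ\fn$ and $h\circ f'$. Since $\cF$
  grows fast and $N$ is large in terms of $M_0$, we obtain
  \begin{equation}\label{eq:same}
    \frac{A(f')}{(N')^2}=\frac{A(\fn)}{N^2}+O(\eps),\qquad
    \frac1{N'}\sum_{n\le N'}h(f'(n))=\frac1N\sum_{n\le N}h(\fn(n))+O(\eps).
  \end{equation}

  Finally, let $\gamma(u)\coloneqq g_0\prod_{i=1}^{k-2}g_i^{(Nu)^i/i!}$ and define
  a continuous profile by $\tilde f_a(u)\coloneqq F(\gamma(u)\Gamma,a,u)$. As
  $N'\to\infty$, we have $f'(n)-\tilde f_{n\bmod q}(n/N')\to0$, uniformly in
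  $n\in\br{N'}$. The left-hand sides in~\eqref{eq:same} therefore converge to
  $T(\tilde f)$ and $q^{-1}\sum_a\int_0^1h(\tilde f_a)$. Combining this
  with~\eqref{eq:nil-count} and~\eqref{eq:nil-entropy} completes the proof.
\end{proof}

\subsection{Residue classes are needed: Proof of Proposition~\ref{prop:parity}}

The idea is to move the bulk of a profile to the even numbers, where it also
takes part in progressions with odd common difference. We translate $[0,1]$ to
$[-\frac12,\frac12]$ and put $m\coloneqq\kappa\sqrt s$ and
$\beta\coloneqq p^{3/4}$. Let $J'$ be the infimum over $q=1$. The function that
equals $1$ on an interval of length $m$ and $p$ elsewhere shows that $J'\le mL$,
and $J'\ge J_p(s)>0$ by Lemma~\ref{lem:J}.

Consider any profile $f$ with $q=1$, $T(f)\ge s$, and $H_p(f)\le2mL$. Here
$2T(f)=\iint_{\RR^2}\prod_jf(u+jv)\,du\,dv$. By the Brascamp--Lieb--Luttinger
inequality~\cite{BLL}, such an integral does not decrease when $f$ is replaced by
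its symmetric decreasing rearrangement. As $H_p$ is unchanged, we may assume that
$f$ is a nonincreasing function of $|u|$. We have $h_p'\ge L/4$ on $[\beta,1)$.
Hence $\|f\|_1\le\beta+8m\le9m$ and $f(u)\le5m/|u|$. We shall twice use the fact
that a real $k$-term progression with two terms in $[-r,r]$ is contained in
$[-2kr,2kr]$.

Let $f^*$ agree with $f$ when $|u|\le1/(10k)$ and with $\min\{f,\beta\}$
elsewhere. Put $\theta\coloneqq\|f-f^*\|_1/(36m)\le1/4$. Then
\[
  H_p(f^*)\le H_p(f)-9\theta mL.
\]
A progression that has a term with $|u|>1/(10k)$ has at most one term with
$|u|\le1/(20k^2)$. Consequently, $f$ is at most $100k^2m$ at one of its other
terms, and
\begin{align*}
  T(f)-T(f^*)&\le100k^2m\sum_{i\ne j}\iint(f-f^*)(u+jv)\,f(u+iv)\,du\,dv\\
  &\le100k^4m\,\|f-f^*\|_1\|f\|_1\le\theta s,
\end{align*}
provided that $s$ is small. Next, let $f^{**}$ be the restriction of $f^*$ to
$[-\frac15,\frac15]$. A progression that leaves this interval has at most one
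term with $|u|\le1/(10k)$. Hence
\[
  T(f^{**})\ge T(f^*)-\beta^{k-1}\ge(1-\theta)s-\beta^{k-1}.
\]

Define a profile $g$ with $q=2$ by $g_0(u)\coloneqq f^*(u/(2+2\theta))$ and
$g_1(u)\coloneqq p$ for $|u|\le\frac12$. Then
$H_p(g)\le(1+\theta)H_p(f^*)\le H_p(f)$. As $(2+2\theta)/5\le\frac12$, we also
have $T(g_0)\ge4(1+\theta)^2T(f^{**})$. Keep only the terms $(a,d)=(0,0)$ and
$(a,d)=(0,1)$ in the definition of $T(g)$, and use $g_1\ge pg_0$. This gives
\[
  T(g)\ge\tfrac14\big(1+p^{\lfloor k/2\rfloor}\big)T(g_0)
  \ge\big(1+p^{\lfloor k/2\rfloor}\big)\big(s-2\beta^{k-1}\big),
\]
because $(1+\theta)^2(1-\theta)\ge1$ and $(1+\theta)^2\le2$. Since
$3(k-1)/4>\lfloor k/2\rfloor$, we have $T(g)\ge s+k\omega$ for small $p$, where
$\omega\coloneqq sp^{\lfloor k/2\rfloor}/(2k)$. By~\eqref{eq:lip} and convexity,
the profile $\hat g\coloneqq(1-\omega)g+\omega p$ satisfies $T(\hat g)\ge s$ and
$H_p(\hat g)\le(1-\omega)H_p(f)$. Taking the infimum over $f$, we conclude that
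$J_p(s)\le(1-\omega)J'<J'$.\qed

\section{Bounded deviations: Proof of Proposition~\ref{prop:bounded}}
\label{sec:bounded}

Let $Z\coloneqq\binom Xr$, so that $X\ge r$ if and only if $Z\ge1$. Call two
families of $r$ arithmetic progressions equivalent if there is an increasing
bijection between their unions that maps one family to the other. There are
finitely many classes, and $\dim\cF$ and $|\bigcup\cF|$ are constant on each.

The subfamilies of $\APk$ that are equivalent to $\cF$ correspond to the strictly
increasing functions $\bigcup\cF\to\br N$ in the space that defines $\dim\cF$. In
this space, the integer-valued functions form a lattice of full rank. The
strictly increasing functions with values in $(0,1)$ form a bounded, convex, open
set. This set is nonempty, as it contains an affine function. Hence there are
$\Theta(N^{\dim\cF})$ such subfamilies, and
\[
  \Ex[Z]=\Theta\Big(\max_{|\cF|=r}N^{\dim\cF}p^{|\bigcup\cF|}\Big).
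\]
Since $\mu\ll1$, we have $Np^{k-1}\ll1$. So for every $U$ with $|U|\le2kr$,
\[
  \Ex[X\mid U\subseteq\bR]\le\mu+k|U|Np^{k-1}+k^2|U|^2=O(1).
\]
Adding one progression at a time, we deduce that
$\Ex[X^r\mid U\subseteq\bR]=O(1)$ whenever $|U|\le kr$. Thus
$\Ex[Z^2]=O(\Ex[Z])$. The proposition follows from
$\Ex[Z]^2/\Ex[Z^2]\le\Pr(Z\ge1)\le\Ex[Z]$.\qed

\begin{thebibliography}{99}

\bibitem{AS} M.~Akhmejanova and M.~\v Sileikis.
On the upper tail of star counts in random graphs. Preprint, 2025.

\bibitem{BKL} Y.~Barhoumi-Andr\'eani, C.~Koch, and H.~Liu.
Bivariate fluctuations for the number of arithmetic progressions in random sets.
\emph{Electron. J. Probab.}, 24:Paper No.~145, 2019.

\bibitem{BGSZ} B.~B. Bhattacharya, S.~Ganguly, X.~Shao, and Y.~Zhao.
Upper tail large deviations for arithmetic progressions in a random set.
\emph{Int. Math. Res. Not. IMRN}, (1):167--213, 2020.

\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb, and J.~M. Luttinger.
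A general rearrangement inequality for multiple integrals.
\emph{J. Funct. Anal.}, 17:227--237, 1974.

\bibitem{CS} P.~Candela and O.~Sisask.
Convergence results for systems of linear forms on cyclic groups and periodic
nilsequences. \emph{SIAM J. Discrete Math.}, 28:786--810, 2014.

\bibitem{CD} S.~Chatterjee and A.~Dembo.
Nonlinear large deviations. \emph{Adv. Math.}, 299:396--450, 2016.

\bibitem{Cro} E.~Croot.
The minimal number of three-term arithmetic progressions modulo a prime converges
to a limit. \emph{Canad. Math. Bull.}, 51:47--56, 2008.

\bibitem{DZ} A.~Dembo and O.~Zeitouni.
\emph{Large deviations techniques and applications}. Springer, second edition,
1998.

\bibitem{Eld} R.~Eldan.
Gaussian-width gradient complexity, reverse log-Sobolev inequalities and
nonlinear large deviations. \emph{Geom. Funct. Anal.}, 28:1548--1596, 2018.

\bibitem{GS} B.~Green and O.~Sisask.
On the maximal number of 3-term arithmetic progressions in subsets of
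$\ZZ/p\ZZ$. \emph{Bull. Lond. Math. Soc.}, 40:945--955, 2008.

\bibitem{GT} B.~Green and T.~Tao.
An arithmetic regularity lemma, an associated counting lemma, and applications.
In \emph{An irregular mind}, Bolyai Soc. Math. Stud.~21, pages 261--334, 2010.
Corrected version (2020): arXiv:1002.2028.

\bibitem{GTZ} B.~Green, T.~Tao, and T.~Ziegler.
An inverse theorem for the Gowers $U^4$-norm.
\emph{Glasg. Math. J.}, 53:1--50, 2011.

\bibitem{GKS} S.~Griffiths, C.~Koch, and M.~Secco.
Deviation probabilities for arithmetic progressions and irregular discrete
structures. arXiv:2012.09280.

\bibitem{HMS22} M.~Harel, F.~Mousset, and W.~Samotij.
Upper tails via high moments and entropic stability.
\emph{Duke Math. J.}, 171:2089--2192, 2022.

\bibitem{HMS24} M.~Harel, F.~Mousset, and W.~Samotij.
Upper tails for arithmetic progressions revisited. arXiv:2409.08383.

\bibitem{JPPS} M.~Jenssen, W.~Perkins, A.~Potukuchi, and M.~Simkin.
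Non-existence probabilities and lower tails in the critical regime via Belief
Propagation. arXiv:2604.04652.

\bibitem{Nag} A.~V. Nagaev.
Integral limit theorems taking large deviations into account when Cram\'er's
condition does not hold. I. \emph{Theory Probab. Appl.}, 14:51--64, 1969.

\bibitem{War} L.~Warnke.
Upper tails for arithmetic progressions in random subsets.
\emph{Israel J. Math.}, 221:317--365, 2017.

\end{thebibliography}

\end{document}
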